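\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\W{\mathcal W}
\def\R{\mathbb R}

\begin{document}

\begin{center}
{\Large\bf\boldmath $\kappa$-Deformed Scalar Field Theory to All Orders}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Quantum corrections to $\kappa$-Poincar\'e invariant $\phi^4$ theory in four Euclidean dimensions have so far been analysed at one loop. We treat all orders. Let the kinetic operator grow like the power $\alpha$ of the mass Casimir. We prove that one mass counterterm makes all graphs finite, planar or not, if and only if $\alpha>3/2$. The bounds hold uniformly at exceptional energies. In particular, the model built on the square of the Dirac operator ($\alpha=2$) is super-renormalisable and has no UV/IR problem. The model built on the deformed Klein-Gordon operator ($\alpha=1$) cannot be renormalised by redefining its parameters, because its six-point function diverges.
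\end{abstract}

\section{Why Go Beyond One Loop?}

Field theories on non-commutative spaces suffer from ultraviolet/infrared (UV/IR) mixing \cite{MRS}. A non-planar graph may be finite for generic momenta and singular for exceptional ones. When it is inserted into a larger graph, the singularity is integrated over and new divergences arise. Whether a model survives this can only be decided by looking at all orders. On canonically deformed space, renormalisable models were found by Grosse and Wulkenhaar \cite{GWu} and by Gurau, Magnen, Rivasseau and Tanasa \cite{GMRT}.

Much less is known on $\kappa$-deformed space. Wohlgenannt's survey \cite{W} presents the $\kappa$-Poincar\'e invariant $\phi^4$ model of Grosse and Wohlgenannt \cite{GWo}, whose kinetic operator is the mass Casimir. Its planar tadpoles diverge, and its non-planar tadpoles diverge when the external energy vanishes.

The closest later work is by Poulain and Wallet \cite{PW1,PW2}, who also considered the square of the equivariant Dirac operator \cite{DA}. For complex fields with orientable interaction, they showed that at one loop the two-point function needs only mass counterterms and the four-point function is finite. For non-orientable interactions they found singularities at exceptional momenta, and these models are regarded as afflicted by UV/IR mixing \cite{HW}. Hersent \cite{H} related the one-loop mixing to the divergence of the Haar integral of the propagator. Recently, Hersent and Mercati \cite{HM} have argued that the mixing disappears if the usual quantisation is replaced by a braided one. We know of no result to all orders for these $\kappa$-deformed models.

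We keep the usual quantisation, as in \cite{W,GWo,PW1,PW2}, and allow any kinetic operator which grows like a power $\alpha$ of the Casimir. The outcome is the following.
\begin{itemize}
\item For $\alpha>3/2$, every graph is finite after the planar tadpoles have been subtracted. A graph with $n$ vertices is bounded by $C^n$, whatever its genus. This covers real and complex fields, and orientable and non-orientable interactions.
\item For $\alpha\le 3/2$, the one-loop four-point function diverges, and so does the non-planar tadpole at zero energy.
\item For $\alpha\le1$, which includes the model of \cite{W,GWo}, the one-loop six-point function diverges as well.
\end{itemize}

Ordinary power counting does not give the first statement. Momentum space has exponential volume growth, the propagator is not Haar integrable for $\alpha\le3$, and the vertices produce factors which grow exponentially with the loop energies. Our proof integrates the vertices along spanning trees, as is customary in constructive field theory \cite{R}. We use four trees at once, supplied by a theorem of Edmonds \cite{E}, and combine them with H\"older's inequality, in the manner of the Brascamp-Lieb inequalities \cite{BL}. The growing factors then cancel line by line.

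The model and its Feynman rules are set up in Section~\ref{basic}. Section~\ref{all} treats $\alpha>3/2$, and Section~\ref{slow} treats $\alpha\le3/2$.

\section{Some Basic Notions of $\kappa$-Deformed Field Theory}
\label{basic}

\subsection{Star Product}

The coordinates obey $[\hat x^1,\hat x^p]=ia\hat x^p$ and $[\hat x^p,\hat x^q]=0$ for $p,q=2,3,4$. We use units with $a=1$, and call the momentum $\omega$ conjugate to $x^1$ the energy. In symmetric ordering \cite{DMT,W}, the star product of plane waves with momenta $(\omega_1,\vec k_1)$ and $(\omega_2,\vec k_2)$ is the plane wave with energy $\omega_1+\omega_2$ and spatial momentum
\[
\frac{e^{\omega_2/2}\rho(\omega_1)\,\vec k_1+e^{-\omega_1/2}\rho(\omega_2)\,\vec k_2}{\rho(\omega_1+\omega_2)},
\qquad \rho(\omega)=\frac{\sinh(\omega/2)}{\omega/2}.
\]
It is convenient to Fourier transform only in $x^1$ and to rescale the other coordinates,
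\[
f(x)=\int d\omega\; e^{i\omega x^1} f_\omega\big(\vec x/\rho(\omega)\big).
\]
The functions $f_\omega(y)$ live on $\R^3$, and the momentum conjugate to $y$ is $q=\rho(\omega)\vec k$. The star product now acts by dilations,
\begin{equation}
\label{star}
(f*g)_\omega(y)=\int d\omega_1d\omega_2\,\delta(\omega-\omega_1-\omega_2)\,
f_{\omega_1}(e^{\omega_2/2}y)\,g_{\omega_2}(e^{-\omega_1/2}y).
\end{equation}
An equivalent form is used in \cite{PW1}. Since $\int d^4x\,f=2\pi\int d^3y\,f_0(y)$, we obtain
\begin{equation}
\label{two}
\int d^4x\,f*g=2\pi\int d\omega\,e^{3\omega/2}\int d^3y\,f_\omega(y)\,g_{-\omega}(y).
\end{equation}
Iterating Eq.~(\ref{star}) gives the quartic vertex,
\begin{equation}
\label{vertex}
\int d^4x\,\phi*\phi*\phi*\phi=2\pi\int\prod_{i=1}^4d\omega_i\;\delta\Big(\sum_i\omega_i\Big)
\int d^3y\,\prod_{i=1}^4\phi_{\omega_i}(e^{u_i}y),
\end{equation}
where
\begin{equation}
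\label{su}
u_i=\tfrac12(s_{i-1}+s_i),\qquad s_i=-(\omega_1+\dots+\omega_i),\qquad s_0=s_4=0.
\end{equation}

\subsection{Action}

The mass Casimir is the deformed Klein-Gordon operator
\[
\M=4\sinh^2(\omega/2)+q^2 .
\]
For a real field we consider
\begin{equation}
\label{action}
S[\phi]=\int d^4x\,\Big(\frac12\,\phi*F(\M)\phi+\frac{g}{4!}\,\phi*\phi*\phi*\phi\Big).
\end{equation}
Actions of this form are $\kappa$-Poincar\'e invariant \cite{PW1}. We assume that $F$ is smooth and that, for some $\alpha,c_1,c_2>0$,
\begin{equation}
\label{F}
c_1(1+t)^\alpha\le F(t)\le c_2(1+t)^\alpha,\qquad t\ge0 .
\end{equation}
There are two main examples. With $a$ restored and $m>0$, they are
\begin{align}
F&=\M+m^2, &&\alpha=1, \label{KG}\\
F&=\M+\tfrac14a^2\M^2+m^2, &&\alpha=2. \label{Dirac}
\end{align}
Both tend to $p^2+m^2$ for $a\to0$. The second is the squared Dirac operator of \cite{PW1,PW2}, plus a mass term.

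The first gives the model of \cite{W,GWo}, up to normalisation. Indeed, the scalar product used there has the weight $e^{3\omega/2}\rho(\omega)^{-3}$ in the variables $(\omega,\vec k)$. By Eq.~(\ref{two}) it is proportional to $\int\phi*\bar\psi$. As $\phi*\phi$ is real, both quartic terms of that model reduce to the one in Eq.~(\ref{action}).

\subsection{Feynman Rules}

Let $\chi$ be smooth and compactly supported, with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. We introduce the cut-off propagator
\[
P^\Lambda(\omega,q)=\frac{\chi(\M/\Lambda^2)}{F(\M)},\qquad
G_\omega(y)=\int\frac{d^3q}{(2\pi)^3}\,e^{iqy}P^\Lambda(\omega,q).
\]
In the free action, only the even part of the weight in Eq.~(\ref{two}) contributes. Therefore
\[
\langle\phi_\omega(y)\phi_{\omega'}(y')\rangle_0=\frac{\delta(\omega+\omega')}{2\pi}\,\frac{G_\omega(y-y')}{\cosh(3\omega/2)} .
\]

A graph $\Gamma$ has $n\ge1$ vertices, each with legs numbered $1,\dots,4$. Of these legs, $N\ge2$ are external and the others are paired into lines. All graphs are connected, so $N\le2n+2$. Every leg carries an energy. The energies add up to zero at each vertex and are opposite at the two ends of a line. Eq.~(\ref{su}) then assigns a number $u_{v,i}$ to leg $i$ of vertex $v$.

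Fix external energies $\omega_1,\dots,\omega_N$ with sum zero. The energies $\nu$ of the lines outside a spanning tree remain free. The amputated amplitude is
\begin{align}
\A_\Gamma(f_1,\dots,f_N)=\int d\nu\int\prod_vd^3y_v\;
&\prod_{e}\frac{K_{e,\omega_e}(e^{u_{v,i}}y_v,\,e^{u_{v',i'}}y_{v'})}{\cosh(3\omega_e/2)}\nonumber\\
\times&\prod_{j=1}^Nf_j(e^{u_{v_j,i_j}}y_{v_j}). \label{amp}
\end{align}
Here the line $e$ joins the legs $(v,i)$ and $(v',i')$, the $j$th external leg is $(v_j,i_j)$, and $K_{e,\omega}(y,y')=G_\omega(y-y')$. More general kernels will be needed later. For finite $\Lambda$ and Schwartz functions $f_j$, the integral converges absolutely.

Attaching the external propagators gives
\[
\W_\Gamma(J_1,\dots,J_N)=\A_\Gamma(f_1,\dots,f_N),\qquad f_j=\frac{G_{\omega_j}J_j}{\cosh(3\omega_j/2)},
\]
where $G_\omega$ acts by convolution. The connected $N$-point function at order $g^n$ is
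\begin{equation}
\label{series}
\delta\Big(\sum_j\omega_j\Big)\,(2\pi)^{-n-N/2}\,\frac{(-g/4!)^n}{n!}\sum_\Gamma\W_\Gamma ,
\end{equation}
where the sum runs over the connected Wick contractions.

\subsection{Mass Counterterm}

Suppose that two legs of a vertex are joined by a line, and let $k<l$ be the other two. Let $\nu$ be the energy of the first of the joined legs, and $\omega$ that of leg $k$. Eq.~(\ref{su}) gives
\begin{equation}
\label{eps}
-(u_k+u_l)=\omega+\epsilon\nu,\qquad
\begin{array}{c|c|c|c}
\text{joined legs}&(12),(23),(34)&(13),(24)&(14)\\ \hline
\epsilon&0&1&2
\end{array}
\end{equation}
The pairs $(13)$ and $(24)$ are the non-planar tadpoles, and the other four are the planar ones. In a planar tadpole the two joined legs have the same $u$, and $u_k=u_l$. By Eq.~(\ref{two}), the four planar contractions of the vertex (\ref{vertex}) add up to $t_\Lambda\int\phi*\phi$, with
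\[
t_\Lambda=\int\frac{d\nu}{2\pi}\,\frac{3+e^{3\nu}}{\cosh(3\nu/2)}\,G_\nu(0).
\]
The same structure appears in \cite{PW2}. We add to the action the invariant counterterm
\begin{equation}
\label{ct}
-\frac{g}{4!}\,t_\Lambda\int d^4x\,\phi*\phi .
\end{equation}
In a connected graph with external legs, a vertex carries at most one tadpole. Hence the counterterm cancels exactly the graphs which contain a planar tadpole. The remaining graphs will be called \emph{admissible}. They may contain any number of non-planar tadpoles.

\section{Renormalisation to All Orders}
\label{all}

Throughout this section $\alpha>3/2$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $\|\cdot\|$ for the operator norm on $L^2(\R^3)$, and 1PI for one-particle irreducible.

\begin{theorem}
\label{main}
There is a constant $C$, depending only on $\alpha$ and $c_1$, such that the following bounds hold for every admissible graph with $n$ vertices, every cut-off and all external energies:
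\begin{align}
|\A_\Gamma|&\le C^n\cosh(3\omega_1/2)\,\|f_1\|_2\|f_2\|_2 &&\text{if $\Gamma$ is 1PI and $N=2$}, \label{a}\\
|\A_\Gamma|&\le C^n\prod_je^{9|\omega_j|/8}\|f_j\|_4 &&\text{if $\Gamma$ is 1PI and $N\ge4$}, \label{b}\\
|\W_\Gamma|&\le C^n\prod_je^{-\alpha|\omega_j|}\|J_j\|_2 &&\text{in all cases}. \label{c}
\end{align}
For $\Lambda\to\infty$ these amplitudes converge to limits which do not depend on $\chi$. The error is $O(\Lambda^{-\delta})$ for every $\delta<2\alpha-3$.
\end{theorem}

Thus the counterterm (\ref{ct}) is the only one needed, and neither the coupling nor the field requires an infinite renormalisation. The factor $\cosh(3\omega/2)$ in Eq.~(\ref{a}) is the one which multiplies the mass term. So every self-energy graph is bounded by a constant times the mass term, including at $\omega=0$. This bound, together with the finiteness of all higher insertions, is what we mean by the absence of a UV/IR problem.

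We first estimate single lines, then tadpoles, and then graphs without self-energy insertions. The general case follows by induction.

\subsection{Lines}

Let $R_\omega=(e^{|\omega|}-\nabla^2)^{-\alpha/2}$, and let $r_\omega$ be its convolution kernel. Rescaling $q$ shows that
\begin{equation}
\label{R}
\|R_\omega\|=e^{-\alpha|\omega|/2},\qquad \|r_\omega\|_2^2\le b\,e^{(3/2-\alpha)|\omega|},
\end{equation}
where $b$ is the larger of $1$ and $(2\pi)^{-3}\int d^3q\,(1+q^2)^{-\alpha}$.

We say that a line has \emph{size} $\lambda$ if its kernel is that of an operator
\[
K_\omega=R_\omega B_\omega R_\omega,\qquad \|B_\omega\|\le\lambda\quad\text{for all }\omega .
\]
We call it \emph{damped} if even $\|B_\omega\|\le\lambda e^{-\alpha|\omega|}$. Neither notion depends on the orientation of the line. Since $1+\M\ge\frac34(e^{|\omega|}+q^2)$, the propagator $G_\omega$ has size $\lambda_0=(4/3)^\alpha/c_1$ for every cut-off.

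Let $\|K\|_{(p)}$ be the larger of $\sup_y\|K(y,\cdot)\|_p$ and $\sup_y\|K(\cdot,y)\|_p$.

\begin{lemma}
\label{line}
For a line of size $\lambda$ and $2\le p\le\infty$,
\[
\|K_\omega\|_{(p)}\le b\lambda\,e^{(\frac32-\alpha-\frac3{2p})|\omega|},\qquad
\|K_\omega J\|_4\le b\lambda\,e^{(\frac38-\alpha)|\omega|}\|J\|_2 .
\]
For a damped line there is a further factor $e^{-\alpha|\omega|}$.
\end{lemma}

\begin{proof}
We have $K_\omega(\cdot,y)=R_\omega B_\omega r_\omega(\cdot-y)$, and similarly for the transpose. Hence
\[
\|K_\omega\|_{(2)}\le\|R_\omega\|\|B_\omega\|\|r_\omega\|_2,\qquad
\|K_\omega\|_{(\infty)}\le\|B_\omega\|\|r_\omega\|_2^2 .
\]
Eq.~(\ref{R}) gives the first claim for $p=2$ and $p=\infty$, and H\"older's inequality gives it in between. For the second claim, use $\|f\|_4^2\le\|f\|_2\|f\|_\infty$ together with
\[
\|K_\omega J\|_2\le\|B_\omega\|\,e^{-\alpha|\omega|}\|J\|_2,\qquad
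\|K_\omega J\|_\infty\le\|K_\omega\|_{(2)}\|J\|_2 . \qedhere
\]
\end{proof}

In the next two subsections, $C_0$ denotes a sufficiently large constant which depends only on $\alpha$.

\subsection{Tadpoles}

\begin{lemma}
\label{tad}
Let $\Gamma$ consist of one vertex and one line of size $\lambda$. If the line joins legs $1$ and $4$, assume that it is damped. Then
\[
|\A_\Gamma|\le C_0\lambda\cosh(3\omega/2)\,\|f_1\|_2\|f_2\|_2 .
\]
\end{lemma}

\begin{proof}
Bound the kernel by its supremum and apply the Cauchy-Schwarz inequality to the $y$-integral. The two dilations produce the factor $e^{-3(u_k+u_l)/2}$. By Eq.~(\ref{eps}),
\[
|\A_\Gamma|\le e^{3\omega/2}\|f_1\|_2\|f_2\|_2\int d\nu\,\frac{e^{3\epsilon\nu/2}}{\cosh(3\nu/2)}\,\|K_\nu\|_{(\infty)} .
\]
For $\epsilon=0,1$ the integrand is at most $2b\lambda e^{(3/2-\alpha)|\nu|}$. For $\epsilon=2$ and a damped line it is at most $2b\lambda e^{(3-2\alpha)|\nu|}$. Both functions are integrable.
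\end{proof}

Let us compare this with the singularities found in \cite{GWo,PW1}. After the substitution $y=e^{(\nu+\omega)/2}z$, the non-planar tadpole $(13)$ reads
\begin{equation}
\label{np}
\int d\nu\,\frac{e^{3(\nu+\omega)/2}}{\cosh(3\nu/2)}\int d^3z\;
G_\nu\big(2\sinh(\tfrac\omega2)\,z\big)\,f_1(e^{-\nu/2}z)\,f_2(e^{\nu/2}z).
\end{equation}
A Fourier transformation in $z$ produces the prefactor $|2\sinh(\omega/2)|^{-3}$, and the kernel in momentum space is singular at $\omega=0$. For $\alpha>3/2$, however, $G_\nu$ stays bounded as $\Lambda\to\infty$. The prefactor then merely normalises an approximate $\delta$-function, and the operator is bounded.

\subsection{Skeleton Graphs}

For a set $U$ of vertices, let $d(U)$ be the number of its legs which are external or are joined to a vertex outside $U$. If $U$ is non-empty, $d(U)$ is even and positive. We call $\Gamma$ a \emph{skeleton} in the following two cases:
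\begin{enumerate}
\item[(i)] $N\ge4$, and $d(U)\ge4$ for every non-empty $U$;
\item[(ii)] $N=2$, $n\ge2$, and $d(U)\ge4$ for every non-empty proper subset $U$.
\end{enumerate}
In a skeleton no line joins a vertex to itself. In case (ii) the two external legs belong to different vertices, since otherwise the remaining vertices would have $d(U)\le2$. We call these two vertices \emph{special}.

\begin{lemma}
\label{skel}
Let $\Gamma$ be a skeleton whose lines have sizes $\lambda_e$. Then Eq.~(\ref{b}) holds in case (i) and Eq.~(\ref{a}) holds in case (ii), with $C^n$ replaced by $C_0^n\prod_e\lambda_e$. The integral (\ref{amp}) converges absolutely.
\end{lemma}

We use Edmonds' branching theorem \cite{E}; a short proof is given in \cite{L}. It states the following. \emph{Let a finite directed multigraph with a root be given. If every non-empty set of vertices not containing the root is left by at least $k$ arcs, then there are $k$ arc-disjoint spanning trees directed towards the root.}

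\begin{proof}
\emph{Step 1: Weights.} We give every leg a weight $w_{v,i}$. At a vertex which is not special, all four weights are $1/4$. At a special vertex, the external leg $j$ has weight $1/2$ and one internal leg has weight $0$. This is leg $3$ if $j=2$, and leg $2$ otherwise. The remaining two legs have weight $1/4$.

We claim that at every vertex
\begin{equation}
\label{key}
-\sum_iw_iu_i\le\sum_i\Big(\frac14+\frac{w_i}2\Big)|\omega_i| ,
\end{equation}
and that at a special vertex the term $w_j|\omega_j|/2$ of the external leg can be omitted on the right.

To see this, put $H=\frac12\sum_i|\omega_i|$. Energy conservation gives $|s_i|\le H$ for all $i$. Moreover,
\[
-u_i=\tfrac12|\omega_i|-\max(s_{i-1},s_i).
\]
As $s_0=s_4=0$, it follows that
\[
-u_i\le\tfrac12|\omega_i|\quad(i=1,4),\qquad -u_i\le\tfrac12|\omega_i|+H\quad(i=2,3).
\]
The claim allows a total excess of $H/2=\frac14\sum_i|\omega_i|$ over the terms $w_i|\omega_i|/2$. There are three cases.
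\begin{itemize}
\item If the vertex is not special, legs $2$ and $3$ contribute $H/4$ each.
\item If it is special and $j\in\{2,3\}$, then $-u_j/2\le H/2$. The other legs of non-zero weight are $1$ and $4$, which contribute no excess.
\item If it is special and $j\in\{1,4\}$, then $|u_j|\le H/2$, so $-u_j/2\le H/4$. Leg $3$ contributes another $H/4$.
\end{itemize}
This proves the claim.

\emph{Step 2: Four trees.} Add a root to the vertices of $\Gamma$. For every leg $(v,i)$, draw $4w_{v,i}$ arcs starting at $v$. They end at the other end of the line, or at the root if the leg is external.

In case (i), a non-empty set $U$ is left by $d(U)\ge4$ arcs. In case (ii), every special vertex in $U$ adds one arc leaving $U$ and removes at most one. So a proper subset is still left by at least four arcs, and the set of all vertices is left by the four arcs ending at the root.

Edmonds' theorem yields arc-disjoint trees $T_1,\dots,T_4$. Every vertex has four outgoing arcs, and every tree uses one of them. Hence every arc is used exactly once.

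For a line $e$, let $\theta_e\in\{0,\frac14,\frac12\}$ be the sum of the weights of its two legs. A tree cannot contain a line in both directions, so $e$ lies in exactly $4\theta_e$ trees. Likewise, an external leg of weight $\theta_j$ lies in $4\theta_j$ trees.

\emph{Step 3: Spatial integrals.} Fix all energies. Treat $f_j$ as the kernel of a line leading to the root. The modulus of the product of all kernels in Eq.~(\ref{amp}) is
\[
\prod_{\theta_e=0}|K_e|\;\prod_{m=1}^4\Big(\prod_{e\in T_m}|K_e|^{1/\theta_e}\Big)^{1/4}.
\]
We bound the first factors by their suprema and apply H\"older's inequality to the other four. The integral belonging to $T_m$ is estimated one vertex at a time, starting from the leaves. Suppose that $T_m$ leaves $v$ through leg $i$ along $e$. Then the $y_v$-integral is at most
\[
e^{-3u_{v,i}}\,\|K_e\|_{(1/\theta_e)}^{1/\theta_e},
\]
whatever the position of the next vertex. Leg $(v,i)$ is used in this way by $4w_{v,i}$ trees. Therefore the spatial integral is at most
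\[
\prod_e\|K_{e,\omega_e}\|_{(1/\theta_e)}\;\prod_j\|f_j\|_{1/\theta_j}\;\prod_v\exp\Big(-3\sum_iw_{v,i}u_{v,i}\Big).
\]

\emph{Step 4: Energy integrals.} We insert Eq.~(\ref{key}) and Lemma~\ref{line}, and collect the factors which belong to a line $e$. They come from its kernel, from $1/\cosh(3\omega_e/2)$, and from its two legs:
\[
b\lambda_e\,e^{(\frac32-\alpha-\frac32\theta_e)|\omega_e|}\cdot2e^{-\frac32|\omega_e|}\cdot e^{(\frac32+\frac32\theta_e)|\omega_e|}
=2b\lambda_e\,e^{-(\alpha-\frac32)|\omega_e|}.
\]
The weights have dropped out. For the lines of the spanning tree which defines the free energies, we bound the exponential by $1$. Each free energy then integrates to $2/(\alpha-\frac32)$. There are at most $2n$ lines and at most $n$ free energies.

In case (i), an external leg contributes $e^{3(\frac14+\frac18)|\omega_j|}\|f_j\|_4$. In case (ii), it contributes $e^{3|\omega_j|/4}\|f_j\|_2$, and we use $e^{3|\omega|/2}\le2\cosh(3\omega/2)$.
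\end{proof}

\subsection{General Graphs}

\begin{proof}[Proof of Theorem~\ref{main}]
We remove the self-energy insertions one by one. Initially all lines have size $\lambda_0$. We shall maintain the property that every line is either a line of the original graph or damped.

Let us start with Eq.~(\ref{c}), and count the external propagators as lines. Suppose that some non-empty set $U$ has $d(U)=2$, and choose it minimal with respect to inclusion. All its non-empty proper subsets have $d\ge4$. In particular, $U$ is connected. The graph on $U$ is therefore a tadpole or a skeleton of type (ii).

If it is a tadpole joining legs $1$ and $4$, its line is not an original one, because $\Gamma$ is admissible. So this line is damped. In every case Lemma~\ref{tad} or Lemma~\ref{skel} applies. The amplitude of $U$, divided by $\cosh(3\omega/2)$, is thus the bilinear form of an operator $\Sigma_\omega$ with
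\[
\|\Sigma_\omega\|\le\sigma:=C_0^{|U|}\prod_{e\subset U}\lambda_e .
\]

The two outgoing legs of $U$ belong to two lines $K=RBR$ and $K'=RB'R$, of sizes $\lambda$ and $\lambda'$. We integrate over the variables of $U$ first. This replaces $U$ and these two lines by a single line with kernel
\[
K_\omega\Sigma_\omega K'_\omega=R_\omega\big(B_\omega R_\omega\Sigma_\omega R_\omega B'_\omega\big)R_\omega .
\]
Exactly one factor $1/\cosh(3\omega/2)$ is left over, as Eq.~(\ref{amp}) requires. By Eq.~(\ref{R}), the new line is damped and has size $\lambda\sigma\lambda'$.

We repeat this as long as possible. For $N=2$ we end with a single damped line of some size $\lambda$. Its operator norm is at most $\lambda e^{-2\alpha|\omega|}$, which is the form required in Eq.~(\ref{c}). For $N\ge4$ we end with a skeleton of type (i), whose external functions are $K_{j,\omega_j}J_j/\cosh(3\omega_j/2)$. By Lemmas~\ref{line} and \ref{skel}, each external leg contributes at most
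\[
e^{\frac98|\omega_j|}\cdot2e^{-\frac32|\omega_j|}\cdot b\lambda_j\,e^{(\frac38-\alpha)|\omega_j|}\|J_j\|_2
=2b\lambda_j\,e^{-\alpha|\omega_j|}\|J_j\|_2 .
\]
In the whole procedure every vertex has produced one factor $C_0$, and every original line one factor $\lambda_0$. There are $2n+N/2\le4n$ lines, and $N\le4n$. This proves Eq.~(\ref{c}).

For a 1PI graph we apply the same reduction to proper subsets $U$ only. If such a set has $d(U)=2$, irreducibility forces both of its outgoing legs to be internal. The reduced graph is again 1PI. We end with a skeleton or a tadpole, and Lemmas~\ref{tad} and \ref{skel} give Eqs.~(\ref{a}) and (\ref{b}).

It remains to remove the cut-off. The argument allows a different propagator on every line, and it bounds the amplitude by the product of their sizes. It also works with any $\beta\in(3/2,\alpha)$ in place of $\alpha$. Take two regularisations with cut-offs $\Lambda'\ge\Lambda$, possibly with different functions $\chi$. The difference of their propagators is supported in $\M\ge\Lambda^2$. With respect to the exponent $\beta$, it therefore has size $O(\Lambda^{-2(\alpha-\beta)})$. Changing the regularisation one line at a time, we find that the amplitudes differ by $O(\Lambda^{-2(\alpha-\beta)})$. This proves the convergence and the rate.
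\end{proof}

\subsection{Large Orders}

A Wick contraction defines a ribbon graph, in which the sources are vertices of valence one. Its genus is called the genus of the contraction.

\begin{corollary}
\label{large}
After the subtraction (\ref{ct}) and the removal of the cut-off, every coefficient of the connected $N$-point function is a tempered distribution on $\R^{4N}$. For given test functions, the Borel transform of the perturbation series converges near the origin. Moreover, there is $g_0>0$, independent of $N$ and of the genus, such that the sum of all graphs of any fixed genus converges absolutely for $|g|<g_0$.
\end{corollary}

\begin{proof}
Let $j(x)$ be a Schwartz function, and let $\hat\jmath(\omega,\vec x)$ be its Fourier transform in $x^1$. In the variable $y$ it becomes the source $J_\omega(y)=\rho(\omega)^3\hat\jmath(\omega,\rho(\omega)y)$. Since $\rho(\omega)\le e^{|\omega|/2}$, we have $\|J_\omega\|_2\le e^{3|\omega|/4}\|\hat\jmath(\omega,\cdot)\|_2$. The bound (\ref{c}) is therefore integrable over the external energies, which gives the first claim.

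There are at most $(4n+N-1)!!\le C_N\,36^n(n!)^2$ contractions. By Eqs.~(\ref{series}) and (\ref{c}), the coefficient of $g^n$ grows at most like a constant to the power $n$ times $n!$. This gives the second claim. For commutative $\phi^4_4$ theory, the corresponding statement is due to de Calan and Rivasseau \cite{dCR}.

The number of rooted orientable maps of genus $\gamma$ with $E$ edges is asymptotic to a constant times $E^{5(\gamma-1)/2}12^E$ \cite{BC}. Every contraction arises from a map with $E=2n+N/2$ edges, rooted at the first source. One has to number the quartic vertices, choose the first leg of each, and number the other sources. This can be done in at most $n!\,4^n(N-1)!$ ways. The factor $n!$ cancels in Eq.~(\ref{series}), and the third claim follows.
\end{proof}

\subsection{Complex Fields}

The map $f_\omega(y)\mapsto f_\omega(e^{-\omega/2}y)$ turns Eq.~(\ref{star}) into the star product of \cite{PW1,PW2}. It turns complex conjugation into the involution used there, and it preserves the integral. In our variables, the kinetic term of \cite{PW2} is proportional to
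\[
\int d^4x\,\big(\bar\phi*F(\M)\phi+\phi*F(\M)\bar\phi\big),
\]
with $F$ as in Eq.~(\ref{Dirac}). By Eq.~(\ref{two}), the propagator is the same as before up to a constant.

Take as interaction any linear combination of the star monomials with two factors $\phi$ and two factors $\bar\phi$. Every graph is then one of ours, with oriented lines, and has the same amplitude up to constant factors for its lines and vertices. The planar tadpoles are proportional to $\int\bar\phi*\phi$ and $\int\phi*\bar\phi$. With these two mass counterterms, Theorem~\ref{main} and Corollary~\ref{large} hold as stated. The one-loop finiteness found in \cite{PW2} thus persists to all orders, and it extends to the non-orientable interactions.

\section{Slowly Decaying Propagators}
\label{slow}

We return to the real field and show that the condition $\alpha>3/2$ cannot be relaxed.

\begin{theorem}
\label{nogo}
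Let $F$ satisfy Eq.~(\ref{F}).
\begin{enumerate}
\item[(a)] If $\alpha\le3/2$, the one-loop self-energy at $\omega=0$ diverges, for every choice of mass counterterm.
\item[(b)] If $L\ge2$ and $\alpha L\le3$, the one-loop 1PI function with $2L$ legs diverges on a smooth test function with compact support in momentum space. It grows at least like $\Lambda^{2(3-\alpha L)}$ for $\alpha L<3$, and at least like $\ln\Lambda$ for $\alpha L=3$.
\end{enumerate}
\end{theorem}

For $\alpha=1$, the divergence in part (a) is the one found in \cite{GWo}.

\begin{proof}
(a) Choose a non-zero, smooth $f_1\ge0$ supported in $1<|y|<2$, and put $f_2(y)=f_1(y/3)$. The supports are disjoint, so the planar tadpoles and the mass counterterm give zero. At $\omega=0$ all non-planar contributions have the same sign. The $z$-integral in Eq.~(\ref{np}) becomes $G_\nu(0)$ times a function of $\nu$ which is non-negative, and positive near $\nu=\ln3$. For $\alpha\le3/2$ and every $\nu$, we have $G_\nu(0)\to\infty$ as $\Lambda\to\infty$. Fatou's lemma gives the claim.

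(b) The function in question is $\pm g^L$ times a sum, with positive coefficients, of graphs in which $L$ vertices form a ring. We evaluate it on $\phi_\omega(y)=\eta(\omega)\psi(y)$. Here $\eta$ and the Fourier transform $\hat\psi$ are smooth, even, non-negative, compactly supported and positive at the origin. In momentum space all factors of a graph are then non-negative. It is therefore enough to bound one graph from below.

Join leg $1$ of vertex $j$ to leg $4$ of vertex $j+1$, cyclically in $j$. Let the first of these legs have energy $\nu_j=\nu+\ell_j$, where $\ell_1=0$ and the $\ell_j$ are sums of external energies. By Eq.~(\ref{su}), both ends of this line have $u=-\nu_j/2$. For the external legs, $u_{j,2}+\nu$ and $u_{j,3}+\nu$ do not depend on $\nu$.

Substitute $y_j=e^\nu z_j$. The external legs of vertex $j$ then give the function
\[
\Phi_j(z)=\psi(e^{u_{j,2}+\nu}z)\,\psi(e^{u_{j,3}+\nu}z),
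\]
which is independent of $\nu$. The $j$th line gives $G_{\nu_j}\big(e^{(\nu-\ell_j)/2}(z_j-z_{j+1})\big)$. Apart from the factors $\eta$, the amplitude at fixed external energies equals
\[
\int d\nu\int\prod_{j=1}^L\frac{d^3p_j}{(2\pi)^3}\;\frac{e^{3\nu_j/2}}{\cosh(3\nu_j/2)}\;
P^\Lambda\big(\nu_j,e^{-(\nu-\ell_j)/2}p_j\big)\,\hat\Phi_j(p_{j-1}-p_j).
\]
We have $\hat\Phi_j\ge0$. For all sufficiently small external energies, $\hat\Phi_j$ is bounded below by a positive constant on a fixed ball of radius $2r$.

We restrict to such energies, and to $\nu\ge1$, $|p_1|\le e^\nu$ and $|p_j-p_1|\le r$. In this region the ratio containing the hyperbolic cosine is at least $1$. Furthermore, $\M\le C'e^\nu$ on every line, for some constant $C'$. As long as $C'e^\nu\le\Lambda^2$, each propagator is thus at least a constant times $e^{-\alpha\nu}$. The $p$-integrals give a volume proportional to $e^{3\nu}$. Altogether, the graph is bounded below by a positive constant times
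\[
\int_1^{\ln(\Lambda^2/C')}d\nu\;e^{(3-\alpha L)\nu}. \qedhere
\]
\end{proof}

A mass counterterm does not contribute to the one-loop 1PI four-point function. So Theorem~\ref{main} and the case $L=2$ show that \emph{mass renormalisation makes the model finite if and only if $\alpha>3/2$}.

For the Klein-Gordon operator (\ref{KG}) we may take $L=3$. No quadratic or quartic counterterm contributes to the 1PI six-point function at one-loop order. Hence \emph{the model of \cite{W,GWo} cannot be renormalised by redefining its mass, couplings and field}. Adding the invariant term $\frac14a^2\M^2$, which vanishes in the commutative limit, makes it super-renormalisable.

Several questions are left open. Our results are Euclidean and perturbative, and we have not proved Borel summability. The constants are not uniform as $a\to0$. The action and the counterterm are $\kappa$-Poincar\'e invariant, but we do not claim this for the correlation functions, since the usual quantisation breaks deformed covariance \cite{HM}. Finally, we have not decided whether a coupling counterterm suffices for $1<\alpha\le3/2$, nor whether an action with further vertices can be renormalised for $\alpha\le1$.

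\end{document}
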